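\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\HW}{\mathsf{HW}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\SVT}{\mathsf{SetTab}}
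\newcommand{\SVDT}{\mathsf{SetDecTab}}
\newcommand{\GP}{G\hspace{-0.2mm}P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sq}{\sqrt{\mathfrak{gl}_n}}

\begin{document}

\title{Local axioms for square root crystals\\ and the Cho--Ikeda conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg, Tong, and Yu proved that the character of a normal square root crystal is a sum of symmetric Grothendieck polynomials, and asked whether such crystals can be recognized by local axioms like those of Stembridge. We show that their character formula is local but that normality is not. Three axioms, each involving two colors and vertices at distance at most three, hold in every normal square root crystal and already imply the formula. By contrast, no axioms of bounded radius characterize normal $\sq$-crystals when $n\geq 3$. We also prove the conjecture of Cho and Ikeda that the $K$-theoretic Schur $P$-functions are the generating functions of set-valued decomposition tableaux.
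\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Two theorems make crystals a practical tool for proving Schur positivity. The first expresses the character of a normal $\gl_n$-crystal as a sum of Schur polynomials indexed by its highest weight elements \cite{BumpSchilling}. The second, due to Stembridge \cite{Ste}, says that normality can be checked by inspecting a small neighborhood of each vertex.

\emph{Square root crystals}, or \emph{$\sq$-crystals}, are a $K$-theoretic variant introduced by Yu \cite{Yu} and by Marberg and Tong \cite{MT}, and developed further in \cite{MTY,MS}. Such a crystal $\cB$ is a directed graph with a weight map $\wt:\cB\to\NN^n$ and with edges $b\to f_ib$ of colors $i\in[n-1]$, where $[k]=\{1,\dots,k\}$. The operator $e_i$ follows these edges backwards, and $\eps_i(b)$ and $\varphi_i(b)$ count how many times $e_i$ and $f_i$ can be applied to $b$. It takes two steps of color $i$ to change the weight by a simple root. The crystal is \emph{normal} if each connected component occurs in a tensor power of a standard crystal $\bS_n$. Section~\ref{abstract-sect} has the full definitions.

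Let $\HW(\cB)$ be the set of \emph{highest weight} elements, those with all $\eps_i=0$. Let $\SVT_n(\lambda)$ be the set of semistandard set-valued tableaux of shape $\lambda$ with entries in $[n]$. Its weight generating function is the \emph{symmetric Grothendieck polynomial} $G_\lambda(x_1,\dots,x_n)$ \cite{Buch}. Using Hecke insertion, Marberg, Tong, and Yu \cite[Thm.~1.1]{MTY} proved that every finite normal $\sq$-crystal satisfies
\begin{equation}\label{ch-eq}
\ch(\cB):=\sum_{b\in\cB}x^{\wt(b)}=\sum_{c\in\HW(\cB)}G_{\wt(c)}(x_1,\dots,x_n).
\end{equation}
This is the analogue of the first theorem above. They posed the analogue of the second as an open problem \cite[\S1.6]{MTY}. Our answer has a positive half and a negative half. The positive half uses the following axioms.

\begin{defn}\label{axioms}
A $\sq$-crystal is \emph{admissible} if every element $b$ satisfies the three conditions below. In (L2) and (L3) we assume that $j=i+1$ and that $\eps_j(b)$ is even.
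\begin{itemize}
\item[(L1)] If $i\neq j$ and $f_ib\neq0$, then $\eps_j(f_ib)\leq\eps_j(b)$ and $\varphi_j(f_ib)\geq\varphi_j(b)$.
\item[(L2)] Suppose $e_jb\neq0$ and $f_ib\neq0$. If $\varphi_i(e_j^2b)=\varphi_i(b)$, then $\eps_j(f_ib)=\eps_j(b)$ and $e_j^2f_ib=f_ie_j^2b$. Conversely, if $\eps_i(b)$ is even and $\eps_j(f_ib)=\eps_j(b)$, then $\varphi_i(e_j^2b)=\varphi_i(b)$.
\item[(L3)] Suppose $e_ib\neq0$. Put $z=e_ib$ if $\eps_i(b)$ is odd and $z=e_i^2b$ otherwise. Then $\eps_j(z)=\eps_j(b)$ if and only if $f_j^2b\neq0$ and $\eps_i(f_j^2b)\leq\eps_i(z)$.
\end{itemize}
\end{defn}

\begin{thm}\label{main-thm}
Every normal $\sq$-crystal is admissible. If $\cB$ is any finite admissible $\sq$-crystal, then there is a weight-preserving bijection
\[
\cB\longrightarrow\bigsqcup_{c\in\HW(\cB)}\SVT_n(\wt(c)).
\]
In particular, \eqref{ch-eq} holds for $\cB$.
\end{thm}

Thus one can prove Grothendieck positivity by local checks, without embedding a crystal in a tensor power. The axioms do not even require distant colors to commute. The proof uses no insertion algorithm. It adapts the string parametrization of Berenstein--Zelevinsky and Littelmann \cite{Lit}, together with the triangular ``sails'' that Danilov, Karzanov, and Koshevoy \cite{DKK} found in $A_2$-crystals. String data for set-valued tableaux are studied in \cite{MS}.

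\subsection{Normality is not local}

The \emph{$r$-ball} around $b\in\cB$ is the subgraph induced on the vertices within undirected distance $r$ of $b$. We regard it as rooted at $b$, with its edge colors and with each vertex labeled by its weight and by all values of $\eps_i$ and $\varphi_i$. An axiom has \emph{radius $r$} if its truth at $b$ depends only on this ball. Stembridge's relations have bounded radius, and Definition~\ref{axioms} has radius three.

To \emph{shift} a crystal is to add a fixed multiple of $\one=(1,\dots,1)$ to all of its weights. To \emph{restrict} it to a set of colors is to delete the edges of all other colors.

\begin{thm}\label{nonlocal-thm}
Let $n\geq3$ and $r\geq1$.
\begin{itemize}
\item[(a)] There is a finite non-normal $\sq$-crystal all of whose $r$-balls occur in normal crystals. It can be chosen so that no shift of it is normal. It can also be chosen to have no directed cycles.
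\item[(b)] If $n\geq4$, then there is a finite $\sq$-crystal without directed cycles, no shift of which is normal, whose restriction to any two colors is isomorphic to the restriction of a normal crystal.
\end{itemize}
\end{thm}

By (a), no list of axioms of bounded radius, finite or infinite, characterizes normal $\sq$-crystals for $n\geq3$. This is sharp, because a connected $\sqrt{\gl_2}$-crystal is a path determined by its highest weight and is therefore normal. Part (b) shows that the classical reduction of normality to rank two \cite{KKMMNN} also fails. The crystals in (b), and those in (a) for $r\geq3$, are admissible, so Theorem~\ref{main-thm} applies to strictly more crystals than \cite[Thm.~1.1]{MTY}.

It is also asked in \cite[\S1.6]{MTY} how square root crystals relate to representation theory; see \cite[\S2.1]{MS} as well. The family of examples behind Theorem~\ref{nonlocal-thm} rules out the most direct answer, in which normal crystals would behave like the crystal bases of a quantum group.

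\begin{prop}\label{hopf-prop}
Let $n\geq3$ and let $U$ be a Hopf algebra or superalgebra over a field. One cannot assign a $U$-module $V(\cB)$ of dimension $|\cB|$ to each finite normal $\sq$-crystal so that disjoint unions go to direct sums, tensor products go to tensor products, and $V(\bS_n)$ is simple.
\end{prop}

\subsection{The Cho--Ikeda conjecture}

Square root crystals were applied in \cite{MT,MTY} to a conjecture about shifted tableaux. Let $\lambda$ be a strict partition. Its \emph{shifted diagram} consists of the boxes $(i,i+k)$ with $0\leq k<\lambda_i$. A \emph{hook word} is a sequence $w_1\geq\dots\geq w_p<\dots<w_q$. Following \cite[Prop.~2.3]{GJKKK}, a \emph{decomposition tableau} of shape $\lambda$ is a filling $T$ of this diagram by positive integers whose rows are hook words, and in which none of the following holds for any $i$ and any $k\in[\lambda_{i+1}]$:
\begin{itemize}
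\item[(D1)] $T_{i,i}\leq T_{i+1,i+k}$;
\item[(D2)] $T_{i,i+j}\leq T_{i+1,i+k}\leq T_{i+1,i+j}$ for some $1\leq j<k$;
\item[(D3)] $T_{i+1,i+k}<T_{i,i+j}<T_{i,i+k}$ for some $0\leq j<k$.
\end{itemize}
These tableaux generate the Schur $P$-function $P_\lambda$ by \cite[Thm.~2.17]{Ser} and \cite[Thm.~3.9]{CNO}.

A \emph{distribution} of a filling by finite nonempty sets is obtained by choosing one element from each box. Let $\SVDT(\lambda)$ be the set of such fillings whose distributions are all decomposition tableaux. Let $\GP_\lambda$ be the \emph{$K$-theoretic Schur $P$-function} of Ikeda and Naruse \cite{IN}, with $\beta=1$. It has nonnegative coefficients and lowest-degree term $P_\lambda$, and it represents a Schubert class in the $K$-theory of maximal orthogonal Grassmannians.

\begin{thm}\label{CI-thm}
For every strict partition $\lambda$ one has $\GP_\lambda=\sum_{T\in\SVDT(\lambda)}x^{\wt(T)}$.
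\end{thm}

This was conjectured by Cho and Ikeda \cite[Conj.~3.2]{MT}. Marberg and Tong showed that the two sides differ by a combination of functions $\GP_\mu$ with $|\mu|>|\lambda|$ \cite[Cor.~3.11]{MT}, and the one-row case was verified in \cite[\S1.5]{MTY}. Our proof is independent of Theorem~\ref{main-thm}. Combining it with the expansion in \cite[\S1.5]{MTY} gives the following rule.

\begin{cor}
If $\mu$ has at most $n$ parts, then the coefficient of $G_\mu(x_1,\dots,x_n)$ in $\GP_\lambda(x_1,\dots,x_n)$ is the number of highest weight elements of weight $\mu$ in the $\sq$-crystal of \cite{MT} on set-valued decomposition tableaux of shape $\lambda$.
\end{cor}

\subsection{Future directions and outline}

Theorem~\ref{nonlocal-thm} leaves room for a characterization that combines local axioms with global conditions, as is done for queer crystals in \cite{GHPS}. For instance, we do not know whether axioms of bounded radius, together with the absence of long directed cycles, can force some shift of a crystal to be normal. Likewise, Proposition~\ref{hopf-prop} is only an obstruction, and does not exclude a looser connection with representation theory.

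Section~\ref{prelim-sect} describes normal crystals by lattice walks and shows that they are admissible. Section~\ref{pos-sect} completes the proof of Theorem~\ref{main-thm}. Section~\ref{ex-sect} proves Theorem~\ref{nonlocal-thm} and Proposition~\ref{hopf-prop}, and Section~\ref{CI-sect} proves Theorem~\ref{CI-thm}.

\section{Square root crystals}\label{prelim-sect}

\subsection{Abstract crystals}\label{abstract-sect}

We follow \cite{MT,MTY}, except that all weights are required to be nonnegative. Write $\e_1,\e_2,\dots$ for the standard basis vectors. Given maps $e_i,f_i:\cB\to\cB\sqcup\{0\}$ for $i\in[n-1]$, set $\eps_i(b)=\sup\{k:e_i^kb\neq0\}$ and $\varphi_i(b)=\sup\{k:f_i^kb\neq0\}$.

\begin{defn}
These maps and a weight map $\wt:\cB\to\NN^n$ make $\cB$ a \emph{$\sq$-crystal} if for all $i$ and all $b,c\in\cB$:
\begin{itemize}
\item[(a)] $\eps_i(b)$ and $\varphi_i(b)$ are finite and $\varphi_i(b)-\eps_i(b)=2(\wt(b)_i-\wt(b)_{i+1})$;
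\item[(b)] $f_ib=c$ if and only if $e_ic=b$, and then $\wt(c)-\wt(b)$ is $\e_{i+1}$ if $\eps_i(b)$ is even and $-\e_i$ if $\eps_i(b)$ is odd.
\end{itemize}
\end{defn}

In particular $\eps_i$ and $\varphi_i$ have the same parity, and the weight of a highest weight element is a partition. Let $E_ib=e_i^{\eps_i(b)}b$.

The \emph{standard crystal} $\bS_n$ consists of the nonempty sets $S\subseteq[n]$, with $\wt(S)=\sum_{j\in S}\e_j$. Its edges of color $i$ are
\[
A\cup\{i\}\longrightarrow A\cup\{i,i+1\}\longrightarrow A\cup\{i+1\}\qquad\text{for }A\subseteq[n]\setminus\{i,i+1\}.
\]
In a tensor product, weights add. The operator $e_i$ acts on the left factor of $b\otimes c$ if $\eps_i(b)>\varphi_i(c)$, and $f_i$ acts on the left factor if $\eps_i(b)\geq\varphi_i(c)$. Otherwise they act on the right factor. A crystal is \emph{normal} if each connected component is isomorphic to a component of some $\bS_n^{\otimes m}$ with $m\geq0$.

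We need one example. The set $\SVT_n(\lambda)$ is a normal $\sq$-crystal with a single highest weight element, which has weight $\lambda$ \cite{Yu,MT}; see also \cite[\S1.2]{MTY}.

\subsection{Walks}

Yu's signature rule \cite{Yu} can be recast so that each operator changes one step of a simple walk. Let $b=S_m\otimes\dots\otimes S_1\in\bS_n^{\otimes m}$; note the order of the indices. A \emph{site} is a pair $(t,j)\in[m]\times[n]$. It lies in \emph{row} $j$, and is \emph{occupied} if $j\in S_t$ and \emph{vacant} otherwise. To \emph{toggle} a site is to exchange these two states. Order the sites by increasing $t$ and, for equal $t$, by decreasing $j$. For a color $i$ define
\[
\sigma_i(s)=\begin{cases}+1&\text{if $s$ is occupied in row $i+1$ or vacant in row $i$,}\\-1&\text{if $s$ is vacant in row $i+1$ or occupied in row $i$,}\\0&\text{otherwise.}\end{cases}
\]
The \emph{$i$-walk} of $b$ is the function $H_i(s)=\sum_{s'\leq s}\sigma_i(s')$, with initial value $H_i(-\infty)=0$.

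\begin{lem}\label{walk-lem}
One has $\eps_i(b)=\max H_i$, and the final value of $H_i$ is $\eps_i(b)-\varphi_i(b)$. If $e_ib\neq0$, then $e_i$ toggles the first site $p_i(b)$ at which $H_i$ is maximal. If $f_ib\neq0$, then $f_i$ toggles the first site $q_i(b)$ from which $H_i$ stays below its maximum.
\end{lem}

\begin{proof}
For $m=1$ the nonzero steps are $--$, $+-$, $++$, or $-+$ according as $S_1\cap\{i,i+1\}$ is $\{i\}$, $\{i,i+1\}$, $\{i+1\}$, or empty, and the claims are clear. The walk of $b\otimes c$ is that of $c$ followed by that of $b$. The maximum over the second part exceeds the maximum over the first by $\eps_i(b)-\varphi_i(c)$, so induction reproduces the tensor product rule.
\end{proof}

Set $p_i(b)=-\infty$ if $e_ib=0$ and $q_i(b)=+\infty$ if $f_ib=0$. Then $p_i(b)<q_i(b)$ always, and $q_i(b)=p_i(f_ib)$ when $f_ib\neq0$.

\begin{exa}
For $b=\{1,3\}\otimes\{1,2\}\otimes\{2\}$, the nonzero steps of the $1$-walk are $+++---$. So $\eps_1(b)=\varphi_1(b)=3$. The operators $e_1$ and $f_1$ remove $2$ and $1$, respectively, from the middle factor.
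\end{exa}

\begin{lem}\label{toggle-lem}
Suppose $c$ is obtained from $b$ by toggling a site $s$ that has $\sigma_i(s)=+1$ in $b$. Let $\delta=\eps_i(b)-\eps_i(c)$. Then $\delta\in\{0,1,2\}$ and $\varphi_i(c)=\varphi_i(b)+2-\delta$. Moreover:
\begin{itemize}
\item[(a)] $\delta=0$ if and only if $p_i(b)<s$, and then $p_i(c)=p_i(b)$;
\item[(b)] $\delta=2$ if and only if $q_i(c)>s$, and then $q_i(b)=q_i(c)$.
\end{itemize}
\end{lem}

\begin{proof}
The toggle lowers $H_i$ by $2$ from $s$ on. Let $L$ and $R$ be the maxima of the $i$-walk of $b$ before $s$ and from $s$ on. Then $\eps_i(b)=\max\{L,R\}$ and $\eps_i(c)=\max\{L,R-2\}$. Both conditions in (a) say that $L\geq R$, and then the two walks have the same first maximum. Both conditions in (b) say that $R-2\geq L$, and then they have the same last maximum.
\end{proof}

\subsection{Verifying the axioms}

\begin{prop}\label{normal-prop}
Every normal $\sq$-crystal is admissible.
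\end{prop}

\begin{proof}
We may work in $\bS_n^{\otimes m}$. The site toggled by $f_i$ has $\sigma_i=-1$, and hence has $\sigma_j\in\{0,+1\}$ for each $j\neq i$. So (L1) follows from Lemma~\ref{toggle-lem}. From now on let $j=i+1$ and assume $\eps_j(b)$ is even.

For (L2), let $u=p_j(b)$, $u'=p_j(e_jb)<u$, and $t=q_i(b)$. By parity, $u$ is a vacant site in row $i+1$, while $u'$ is in row $i+2$ and does not affect the $i$-walk. Apply Lemma~\ref{toggle-lem}(b) to the passage from $e_jb$ to $b$. It shows that $\varphi_i(e_j^2b)=\varphi_i(b)$ if and only if $t>u$, and that in this case $q_i(e_j^2b)=t$.

If $t>u$, then by Lemma~\ref{toggle-lem}(a), toggling $t$ in $b$ or in $e_jb$ changes neither $\eps_j$ nor $p_j$. Hence $\eps_j(f_ib)=\eps_j(b)$, and both $e_j^2f_i$ and $f_ie_j^2$ act on $b$ by toggling $u'$, $u$, and $t$. Conversely, if $\eps_i(b)$ is even, then $t$ is a vacant site in row $i+1$. In this case $\eps_j(f_ib)=\eps_j(b)$ forces $u<t$ by Lemma~\ref{toggle-lem}(a).

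For (L3), let $t=q_i(z)$. This site is in row $i+1$, and $b$ is obtained from $z$ by filling $t$ and possibly vacating a later site in row $i$. We claim that both conditions in (L3) are equivalent to
\begin{equation}\label{star-eq}
H_j(s)\leq\eps_j(b)-2\quad\text{for all }s\geq t,
\end{equation}
where $H_j$ is the $j$-walk of $b$. The $j$-walk of $z$ is obtained by raising $H_j$ by $2$ from $t$ on. So \eqref{star-eq} is equivalent to $\eps_j(z)=\eps_j(b)$.

By Lemma~\ref{walk-lem}, we have $f_j^2b\neq0$ exactly when $H_j$ ends at height at most $\eps_j(b)-2$, and then $u=q_j(f_jb)$ is the first site from which $H_j\leq\eps_j(b)-2$. So \eqref{star-eq} says that $f_j^2b\neq0$ and $u\leq t$. By parity, $f_j^2$ fills a site in row $i+2$ and then vacates $u$, which is in row $i+1$. It therefore lowers the $i$-walk by $2$ from $u$ on. The $i$-walk of $b$ is at most $\eps_i(z)$ before $t$, equals $\eps_i(z)+1$ at $t$, and never exceeds $\eps_i(z)+2$. Thus $u\leq t$ if and only if $\eps_i(f_j^2b)\leq\eps_i(z)$.
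\end{proof}

\section{Grothendieck positivity}\label{pos-sect}

Throughout this section $\cB$ is an admissible crystal. Axiom (L1) has the following consequence.

\begin{lem}\label{far-lem}
If an edge of color $i\neq j$ leaves coordinates $j$ and $j+1$ of the weight unchanged, then it preserves $\eps_j$ and $\varphi_j$. This applies to every edge of color $i$ when $|i-j|>1$.
\end{lem}

\begin{proof}
Along such an edge $\varphi_j-\eps_j$ is constant, $\varphi_j$ cannot decrease, and $\eps_j$ cannot increase.
\end{proof}

\subsection{Two adjacent colors}

Fix $i$ and $j=i+1$, and abbreviate $\bar f=f_j^2$ and $\bar e=e_j^2$. Suppose $\eps_j(b)$ is even and $f_jb\neq0$. Then $\bar fb\neq0$ by parity, and $\eps_i(f_jb)=\eps_i(b)$ by Lemma~\ref{far-lem}. Since $\bar f$ increases $\varphi_i-\eps_i$ by $2$, axiom (L1) shows that it lowers $\eps_i$ by $0$, $1$, or $2$. Call $b$ \emph{steep} in the last case, which is the case $\varphi_i(\bar fb)=\varphi_i(b)$.

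\begin{lem}\label{steep-lem}
If $b$ is steep and $f_ib\neq0$, then $f_ib$ is steep and $\bar ff_ib=f_i\bar fb$.
\end{lem}

\begin{proof}
We have $\varphi_i(\bar fb)=\varphi_i(b)>0$. So (L2) applies to $\bar fb$, and gives $\bar ef_i\bar fb=f_ib$ and $\eps_j(f_i\bar fb)=\eps_j(\bar fb)$. Hence $\bar ff_ib=f_i\bar fb$ and $\eps_j(f_ib)=\eps_j(b)$ is even. Finally, $\varphi_i(\bar ff_ib)=\varphi_i(b)-1=\varphi_i(f_ib)$.
\end{proof}

\begin{lem}\label{sail-lem}
Suppose $\eps_i(c)=\eps_j(c)=0$. Whenever $f_j^kf_i^ac\neq0$, one has
\[
\eps_i(f_j^kf_i^ac)=\max\{0,\ a-2\lfloor k/2\rfloor\}.
\]
\end{lem}

\begin{proof}
Write $x_a=f_i^ac$. By (L1) we have $\eps_j(x_a)=0$, and then the weight of $x_a$ gives $\varphi_j(x_a)=\varphi_j(c)+2\lceil a/2\rceil$. By the remarks before Lemma~\ref{steep-lem}, it is enough to treat even $k$. We use induction on $a$; the case $a=0$ follows from (L1).

Let $a=2h+d$ with $d\in\{1,2\}$. By induction the elements $\bar f^gx_{2h}$ with $0\leq g<h$ are steep. In particular they all have $\varphi_i=\varphi_i(x_{2h})\geq d$. Applying Lemma~\ref{steep-lem} $d$ times to each of them shows that
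\[
\bar f^gx_a=f_i^d\bar f^gx_{2h}\qquad\text{for }0\leq g\leq h.
\]
Therefore $\eps_i(\bar f^gx_a)=a-2g$ in this range. Now put $b=\bar f^hx_a$ and $z=\bar f^hx_{2h}=e_i^db$. Then $\eps_i(z)=0$ and $\eps_j(z)=\eps_j(b)=2h$, so $\eps_i(\bar fb)=0$ by (L3). Further applications of $f_j$ keep $\eps_i$ equal to zero by (L1).
\end{proof}

The next lemma is the converse needed to show that the elements just described account for everything. For normal crystals it is proved in \cite[\S2.3]{MTY} by induction on tensor powers.

\begin{lem}\label{rect-lem}
If $\eps_i(y)=0$, then $\eps_j(E_iE_jy)=0$.
\end{lem}

\begin{proof}
We use induction on $\eps_j(y)$, the case $\eps_j(y)=0$ being trivial. If $\eps_j(y)$ is odd, then $\eps_i(e_jy)=0$ and we may replace $y$ by $e_jy$. So let $\eps_j(y)=2h+2$, and put $w=\bar ey$ and $d=\eps_i(w)\leq2$. If $d=0$ we may replace $y$ by $w$. Otherwise let $z=e_i^dw$. Then $\eps_i(z)=0$, and (L3) applied to $w$ gives $\eps_j(z)=\eps_j(w)=2h$.

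We claim that
\[
\bar e^gw=f_i^d\bar e^gz\quad\text{and}\quad\eps_i(\bar e^gz)=2g\qquad\text{for }0\leq g\leq h.
\]
Assume this for some $g<h$ and write $z'=\bar e^gz$. Both $z'$ and $f_i^dz'$ have $\eps_j=2h-2g>0$, so by (L1) the same is true of $f_iz'$. Since $\eps_i(z')$ is even, the second half of (L2) shows that $\bar ez'$ is steep. Hence $\eps_i(\bar ez')=2g+2$, and Lemma~\ref{steep-lem} gives $\bar ff_i^d\bar ez'=f_i^dz'=\bar e^gw$. This proves the claim for $g+1$.

Taking $g=h$ gives $E_jy=f_i^dE_jz$. Thus $E_iE_jy=E_iE_jz$, and the inductive hypothesis applies to $z$.
\end{proof}

\subsection{Characters of admissible crystals}

For $k\in[n]$ let $\cB_k=\{b\in\cB:\eps_i(b)=0\text{ for all }i<k\}$, so that $\cB_1=\cB$ and $\cB_n=\HW(\cB)$. For $\lambda\in\NN^n$ let $A_k(\lambda)$ be the set of tuples $(a_1,\dots,a_{k-1})\in\NN^{k-1}$ such that, with $a_0=0$,
\begin{equation}\label{cone-eq}
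0\leq a_i-2\lceil a_{i-1}/2\rceil\leq2(\lambda_i-\lambda_{i+1})\qquad\text{for }1\leq i<k.
\end{equation}

\begin{prop}\label{branch-prop}
For $2\leq k\leq n$, the map
\[
(c,a)\mapsto b=f_{k-1}^{a_{k-1}}\cdots f_2^{a_2}f_1^{a_1}c
\]
is a bijection from $\{(c,a):c\in\cB_k,\ a\in A_k(\wt(c))\}$ to $\cB_{k-1}$. One has $c=E_1E_2\cdots E_{k-1}b$ and
\[
\wt(b)=\wt(c)+\sum_{i<k}\bigl(\lceil a_i/2\rceil\e_{i+1}-\lfloor a_i/2\rfloor\e_i\bigr).
\]
\end{prop}

\begin{proof}
Take $c\in\cB_k$ of weight $\lambda$ and any $a\in\NN^{k-1}$. Set $c_0=c$ and $c_i=f_i^{a_i}c_{i-1}$. As long as $c_i\neq0$, axiom (L1) gives $\eps_l(c_i)=0$ for $i<l<k$. Hence $c_{i-1}=E_ic_i$ and $a_i=\eps_i(c_i)$. This gives injectivity and the formula for the weight, and shows that
\[
\varphi_i(c_{i-1})=2(\lambda_i-\lambda_{i+1})+2\lceil a_{i-1}/2\rceil.
\]
So $c_{k-1}\neq0$ exactly when the upper bounds in \eqref{cone-eq} hold. In that case Lemma~\ref{far-lem}, and Lemma~\ref{sail-lem} applied to $c_{i-2}$, give
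\[
\eps_{i-1}(c_{k-1})=\eps_{i-1}(c_i)=\max\{0,\ a_{i-1}-2\lfloor a_i/2\rfloor\}\qquad\text{for }2\leq i<k.
\]
Therefore $c_{k-1}\in\cB_{k-1}$ exactly when the lower bounds hold as well.

For surjectivity, start from $c_{k-1}=b\in\cB_{k-1}$ and define $c_{i-1}=E_ic_i$. It suffices to show that $c_0\in\cB_k$. Certainly $\eps_1(c_0)=0$. For $2\leq i<k$, Lemma~\ref{far-lem} gives $\eps_{i-1}(c_i)=\eps_{i-1}(b)=0$. Then $\eps_i(c_{i-2})=0$ by Lemma~\ref{rect-lem}, and $\eps_i(c_0)=0$ by Lemma~\ref{far-lem} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The first assertion is Proposition~\ref{normal-prop}. By Proposition~\ref{branch-prop}, the operator
\[
\rect=(E_1E_2\cdots E_{n-1})\cdots(E_1E_2)(E_1)
\]
of \cite[\S2.3]{MTY} maps $\cB$ onto $\HW(\cB)$. Fix $c\in\HW(\cB)$ of weight $\lambda$. Applying the proposition for $k=n,n-1,\dots,2$ parametrizes the fiber $\rect^{-1}(c)$ by sequences of tuples $(a^{(n)},\dots,a^{(2)})$. The set of sequences that occur, and the weight attached to each one, depend only on $\lambda$.

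The crystal $\SVT_n(\lambda)$ is normal, hence admissible, and it consists of a single such fiber. Matching elements with equal parameters gives a weight-preserving bijection $\rect^{-1}(c)\to\SVT_n(\lambda)$.
\end{proof}

\section{Crystals that are locally normal}\label{ex-sect}

Assume $n\geq3$. The standard crystal then contains the $2$-cycle $[n]\xrightarrow{2}[n]\setminus\{2\}\xrightarrow{1}[n]$. We construct normal crystals in which such cycles are unrolled into long paths, and then modify them in ways that cannot be seen locally.

\subsection{A family of normal crystals}

Define elements of $\bS_n^{\otimes(n-1)}$ as follows. Starting from $\{n\}\otimes\dots\otimes\{2\}\otimes\{1\}$, form $y_j$ by deleting the factor $\{j\}$, and form $d_j$ by merging the factors $\{j+1\}$ and $\{j\}$ into $\{j,j+1\}$. By Lemma~\ref{walk-lem} these $2n-1$ elements make up a connected component $\bY$, whose only edges are
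\[
y_{i+1}\xrightarrow{\ i\ }d_i\xrightarrow{\ i\ }y_i\qquad\text{for }i\in[n-1].
\]
The weights are $\wt(d_i)=\one$ and $\wt(y_j)=\one-\e_j$.

For $m\geq1$ let $\cL_m$ be the set of pairs $(S,k)\in\bS_n\times\NN^{n-1}$ with $\sum_ik_i=|S|+m-n$. Give $(S,k)$ the weight $\wt(S)+(m-1)\one$, and define
\begin{equation}\label{lift-eq}
f_i(S,k)=\bigl(f_iS,\ k+(|f_iS|-|S|)\e_i\bigr)
\end{equation}
when $f_iS\neq0$ and the right side lies in $\cL_m$. Otherwise set $f_i(S,k)=0$.

\begin{lem}\label{L-lem}
This makes $\cL_m$ a normal $\sq$-crystal without directed cycles.
\end{lem}

\begin{proof}
Let $\chi_j=1$ if $j\notin S$ and $\chi_j=0$ otherwise. Identify $(S,k)$ with the element
\[
y_1^{\otimes\chi_1}\otimes d_1^{\otimes k_1}\otimes y_2^{\otimes\chi_2}\otimes\dots\otimes d_{n-1}^{\otimes k_{n-1}}\otimes y_n^{\otimes\chi_n}\in\bY^{\otimes m},
\]
which has the same weight. Factors with $\eps_i=\varphi_i=0$ may be ignored when applying $e_i$ or $f_i$. The remaining factors, read from right to left, behave like the walk
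\[
(--)^{\chi_{i+1}}\,(+-)^{k_i}\,(++)^{\chi_i}.
\]
There are four cases.
\begin{itemize}
\item If $\chi_i=\chi_{i+1}=1$, both operators vanish.
\item If only $\chi_{i+1}$ is $1$, then $e_i$ vanishes and $f_i$ changes $y_{i+1}$ to $d_i$.
\item If only $\chi_i$ is $1$, then $f_i$ vanishes and $e_i$ changes $y_i$ to $d_i$.
\item If $\chi_i=\chi_{i+1}=0$, then $f_i$ changes the leftmost $d_i$ to $y_i$ and $e_i$ changes the rightmost $d_i$ to $y_{i+1}$. Both vanish if $k_i=0$.
\end{itemize}
This agrees with \eqref{lift-eq}, so $\cL_m$ is a union of components of $\bY^{\otimes m}$. Every edge increases $2\sum_{j\in S}j-\sum_i(2i+1)k_i$ by one, so there are no directed cycles.
\end{proof}

\begin{exa}
For $n=3$, the crystal $\cL_2$ is the $12$-element crystal with two highest weight elements pictured in \cite[\S2.1]{MTY}.
\end{exa}

\subsection{Two constraints on normal crystals}

Write $g_i=f_if_{i+1}$. Call an element $x$ of a crystal \emph{$i$-mobile} if $g_ix\neq0$ and
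\[
\eps_i(x)=\eps_{i+1}(x)=\eps_{i+1}(g_ix)=1,\qquad\eps_i(f_{i+1}x)=0.
\]
This property is unaffected by shifts. In $\cL_m$, the element $([n],k)$ is $i$-mobile if $k_i\geq1$ and $k_{i+1}\geq2$, and then $g_i$ adds $\e_i-\e_{i+1}$ to $k$.

Suppose $x\in\bS_n^{\otimes m}$ is $i$-mobile. By parity, $g_i$ first vacates a site $u=q_{i+1}(x)$ and then fills a site $t=q_i(f_{i+1}x)$, both in row $i+1$. The first toggle lowers $\eps_i$ by exactly one, and the second lowers $\eps_{i+1}$ by exactly one. So Lemma~\ref{toggle-lem} gives
\begin{equation}\label{mobile-eq}
q_{i+1}(g_ix)\leq t\leq u\leq p_i(x).
\end{equation}

\begin{lem}\label{length-lem}
In a normal crystal, if $x,g_1x,\dots,g_1^{K-1}x$ are all $1$-mobile and $g_1x\neq x$, then $K\leq\wt(x)_2$.
\end{lem}

\begin{proof}
Let $u_h$ and $t_h$ be the sites toggled by $g_1$ in $g_1^hx$. By \eqref{mobile-eq} we have $u_0\geq t_0\geq u_1\geq t_1\geq\cdots$. An equality $u_h=t_h$ would give $g_1^{h+1}x=g_1^hx$, and an equality $t_h=u_{h+1}$ would give $f_2g_1^{h+1}x=f_2g_1^hx$. Since crystal operators are injective where nonzero, either would imply $g_1x=x$. So the inequalities are strict, and $u_0,\dots,u_{K-1}$ are distinct occupied sites in row $2$ of $x$.
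\end{proof}

\begin{lem}\label{commute-lem}
In a normal crystal, if $x$ is $1$-mobile and both $x$ and $g_1x$ are $2$-mobile, then $g_1g_2x=g_2g_1x$.
\end{lem}

\begin{proof}
Let $t\leq u$ and $t'\leq u'$ be the sites of $x$ toggled by $g_1$ and $g_2$, respectively. As $g_1$ changes only row $2$, we have $q_3(g_1x)=u'$. Two applications of \eqref{mobile-eq} now give
\[
u'\leq p_2(g_1x)<q_2(g_1x)\leq t.
\]
The $2$-walk of $f_3g_1x$ agrees with that of $f_3x$ before $t$ and is nowhere higher. Since $q_2(f_3x)=t'<t$, it follows that $q_2(f_3g_1x)=t'$. So $g_2g_1$ acts on $x$ by toggling $u,t,u',t'$.

The $2$-walks of $x$ and $g_2x$ both have maximum $1$, and they agree from $u'$ on. The first attains its maximum at $p_2(x)\geq u'$. Hence $q_2(g_2x)=q_2(x)=u$. Finally, $f_2g_2x$ and $f_2x$ agree in rows $1$ and $2$, so $q_1(f_2g_2x)=t$. Thus $g_1g_2$ toggles the same sites.
\end{proof}

\subsection{The counterexamples}

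\begin{proof}[Proof of Theorem~\ref{nonlocal-thm}(a)]
Each edge of $\cL_M$ changes one coordinate of $k$ by $\pm1$. The string lengths $\eps_i,\varphi_i$ of $(S,k)$ agree with those of $S$ whenever $k_i\geq1$. So, up to a shift, the $r$-ball around $(S,k)$ depends only on $S$ and the numbers $\min\{k_i,r+1\}$. Put
\[
m=(n-1)(r+1)+n.
\]

First let $\mathcal T$ be the set of pairs $(S,k)\in\bS_n\times(\ZZ/K\ZZ)^{n-1}$, where $K=2r+2$. Give it the edges \eqref{lift-eq} and the weights $\wt(S)+(m-1)\one$. Strings in $\mathcal T$ project isomorphically to strings in $\bS_n$, so $\mathcal T$ is a finite $\sq$-crystal. Because $K>2r+1$, the $r$-ball around $(S,k)$ is isomorphic to the $r$-ball around any $(S,k')\in\cL_m$ with all $k'_i\geq r+1$, and such a $k'$ exists by the choice of $m$. On the other hand, every element $([n],k)$ of $\mathcal T$ is $1$-mobile, and $g_1$ sends it to a different element of the same form. By Lemma~\ref{length-lem}, no shift of $\mathcal T$ is normal.

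For an example without directed cycles, let $\mathcal A$ be $\cL_{m+3}$ shifted by $-3\cdot\one$. Given $(S,k)\in\mathcal A$, we have $\sum_ik_i=(n-1)(r+1)+|S|+3$. We can therefore lower this sum by $3$ without changing any $\min\{k_i,r+1\}$. So every $r$-ball of $\mathcal A$ occurs in $\cL_m$. The element $x=([n],\e_1+(m+2)\e_2)$ of $\mathcal A$ has $\wt(x)_2=m$, and the $m+1$ distinct elements $x,g_1x,\dots,g_1^mx$ are all $1$-mobile. By Lemma~\ref{length-lem}, $\mathcal A$ is not normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlocal-thm}(b)]
Let $n\geq4$. Call an edge of $\cL_5$ \emph{special} if it has color $2$ and adds $3$ to $S$. Define two functions on $\cL_5$ by
\[
\alpha=k_1-|S\cap\{1,2\}|,\qquad\beta=\sum_{i\geq3}k_i-|S\cap\{3,\dots,n\}|.
\]
By \eqref{lift-eq}, the function $\beta$ changes only along special edges, where it drops by one. The function $\alpha$ changes only along the other edges of color $2$, and both ends of such an edge have $3\in S$.

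Let $\mathcal D=\cL_5\times\ZZ/2\ZZ$ be the double cover in which special edges add $\alpha$ to the last coordinate and all other edges preserve it. This is a finite $\sq$-crystal without directed cycles. Let $J$ be a set of two colors. We claim that there is a function $\gamma:\cL_5\to\ZZ/2\ZZ$ which, along edges with colors in $J$, changes by $\alpha$ if the edge is special and is constant otherwise.
\begin{itemize}
\item If $2\notin J$, take $\gamma=0$.
\item If $1\notin J$, take $\gamma=(k_1-|S\cap\{1\}|-1)\beta$. The first factor is constant along edges with colors in $J$, and equals $\alpha$ on special edges.
\item If $J=\{1,2\}$, take $\gamma=\alpha$ when $3\notin S$ and $\gamma=0$ otherwise.
\end{itemize}
Adding $\gamma$ to the last coordinate identifies the restriction of $\mathcal D$ to $J$ with that of the normal crystal $\cL_5\sqcup\cL_5$.

Now let $x\in\mathcal D$ lie over $([n],\e_1+2\e_2+2\e_3)$. It satisfies the hypotheses of Lemma~\ref{commute-lem}. On elements with $S=[n]$, the operator $g_1$ increases $k_1$ by one and preserves the last coordinate, while $g_2$ preserves $k_1$ and adds $k_1-2$ to the last coordinate. Therefore $g_1g_2x\neq g_2g_1x$, and no shift of $\mathcal D$ is normal.
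\end{proof}

\begin{proof}[Proof of Proposition~\ref{hopf-prop}]
The element $\{n\}\otimes y_n$ forms a one-element component of $\bS_n\otimes\bY$. Such an assignment would therefore give a nonzero module map $V(\bS_n)\otimes V(\bY)\to D$ with $\dim D=1$. By adjunction there is a nonzero map $V(\bS_n)\to D\otimes V(\bY)^*$, which is injective as $V(\bS_n)$ is simple. This gives $2^n-1\leq2n-1$, which is false for $n\geq3$.
\end{proof}

\section{Set-valued decomposition tableaux}\label{CI-sect}

\subsection{Weak $K$-Knuth equivalence}

The \emph{weak $K$-Knuth moves} of Buch and Samuel \cite[\S7]{BS} act on words of positive integers. They are the replacements of consecutive letters
\[
aa\leftrightarrow a,\qquad aba\leftrightarrow bab,\qquad xzy\leftrightarrow zxy,\qquad yxz\leftrightarrow yzx\qquad(x<y<z),
\]
together with the exchange of the first two letters of a word. The third and fourth replacements are the ordinary \emph{Knuth moves}. A shifted tableau $P$ is \emph{increasing} if its rows and columns strictly increase. Its word $\row(P)$ lists the rows from left to right, beginning with the last row.

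For a set of words $\cU$, let $\Phi(\cU)=\sum x_1^{\ell(u^1)}x_2^{\ell(u^2)}\cdots$, where $\ell$ denotes length and the sum is over all sequences $(u^1,u^2,\dots)$ of possibly empty, strictly decreasing words whose concatenation lies in $\cU$. We use the following known result.

\begin{thm}[\cite{PP,HKPWZZ,LM}]\label{hecke-thm}
If $\cU$ is a set of words in the alphabet $[m]$ that is closed under weak $K$-Knuth moves, then $\Phi(\cU)=\sum_P\GP_{\mathrm{shape}(P)}$, where $P$ runs over the increasing shifted tableaux with $\row(P)\in\cU$.
\end{thm}

Here is how this statement follows from those sources. Shifted Hecke insertion \cite{PP} sends each word $u$ to an increasing shifted tableau $P(u)$, and $u$ is related to $\row(P(u))$ by weak $K$-Knuth moves \cite[\S2]{HKPWZZ}. For a fixed $P$ of shape $\nu$, the fundamental quasisymmetric functions indexed by the descent sets of the words with $P(u)=P$ sum to the weak shifted Grothendieck function $K_\nu$ \cite[\S3]{HKPWZZ}. The involution $\omega$ complements descent sets, and $\omega(K_\nu)=\GP_\nu$ \cite[Cor.~6.6]{LM}.

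\subsection{Tableaux as words}

Fix a strict partition $\lambda$ of $m$. Label the boxes of its shifted diagram by $1,\dots,m$, going from left to right in each row and beginning with the last row. Given a set-valued filling $T$, let $u^j$ list in decreasing order the labels of the boxes containing $j$, and let $u(T)=u^1u^2\cdots$.

A \emph{transversal} of a word is a subword, not necessarily consecutive, that contains each letter of $[m]$ exactly once. The transversals of $u(T)$ are the words of the distributions of $T$.

Suppose $T$ has one entry in each box, and write $T(p)$ for the entry in the box labeled $p$. For $p<q$, the letter $p$ precedes $q$ in $u(T)$ exactly when $T(p)<T(q)$. Also, a row fails to be a hook word exactly when it has boxes $x<y<z$ with $T(x)<T(y)\geq T(z)$. Hence $T$ is a decomposition tableau if and only if $u(T)$ has no subword in a certain set $\cF$, which consists of:
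\begin{itemize}
\item both $xzy$ and $zxy$, for all labels $x<y<z$ in one row;
\item some decreasing words of length two, from (D1);
\item some decreasing words of length three, from (D2);
\item some increasing words of length three, from (D3).
\end{itemize}
No Knuth move applies to a monotone word, so \emph{$\cF$ is closed under Knuth moves}.

Let $\cU_\lambda$ be the set of words in the alphabet $[m]$ that use every letter and have no subword in $\cF$. Equivalently, these are the words that use every letter and have all of their transversals in $\cU_\lambda$. By construction,
\begin{equation}\label{phi-eq}
\sum_{T\in\SVDT(\lambda)}x^{\wt(T)}=\Phi(\cU_\lambda).
\end{equation}

\begin{lem}\label{perm-lem}
The permutations in $\cU_\lambda$ are closed under Knuth moves and under exchanging the first two letters.
\end{lem}

\begin{proof}
These permutations are the inverses of the row words of the decomposition tableaux with entries $1,\dots,m$. By \cite[Thm.~2.5]{GJKKK}, the reversed row words of decomposition tableaux of shape $\lambda$ with entries in $[m]$ are closed under the $\mathfrak q_m$-crystal operators; we use the conventions of \cite[\S2.3]{MT}.

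A Knuth move on $u(T)$ is a dual Knuth move on the reversed row word of $T$. Such a move preserves the RSK recording tableau, and so stays within one $\gl_m$-crystal component \cite[Ch.~8]{BumpSchilling}. Exchanging the first two letters of $u(T)$ exchanges the entries $1$ and $2$ of $T$. When $2$ is read before $1$, this is done by the queer operator $e_{\bar1}$, which changes $2\cdots1$ to $1\cdots1$, followed by the classical operator $f_1$, which gives $1\cdots2$. The other case is the inverse.
\end{proof}

\begin{lem}\label{closed-lem}
The set $\cU_\lambda$ is closed under weak $K$-Knuth moves.
\end{lem}

\begin{proof}
Let $v$ be obtained from $u\in\cU_\lambda$ by one move. The moves $aa\leftrightarrow a$ and $aba\leftrightarrow bab$ do not change the set of transversals. If the move exchanges the first two letters, then each transversal of $v$ is a transversal of $u$, possibly with its first two letters exchanged. So $v\in\cU_\lambda$ by Lemma~\ref{perm-lem}.

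The remaining case is a Knuth move that exchanges adjacent letters $x$ and $z$ next to a letter $y$, where $x<y<z$. Suppose $v$ has a subword $w\in\cF$. Then $w$ must use both exchanged positions.

If $w$ contains the letter $y$, taken from anywhere in $v$, then undoing the exchange is a Knuth move on $w$. This produces a subword of $u$ in $\cF$, which is impossible. If $w$ does not contain $y$, extend it to a transversal of $v$ that uses the neighboring copy of $y$. This transversal differs by a Knuth move from a transversal of $u$. By Lemma~\ref{perm-lem} it lies in $\cU_\lambda$, although it contains $w$. This is again impossible.
\end{proof}

\subsection{Proof of the conjecture}

Combining \eqref{phi-eq}, Lemma~\ref{closed-lem}, and Theorem~\ref{hecke-thm} gives
\begin{equation}\label{expand-eq}
\sum_{T\in\SVDT(\lambda)}x^{\wt(T)}=\sum_{P:\ \row(P)\in\cU_\lambda}\GP_{\mathrm{shape}(P)}.
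\end{equation}
It remains to show that the sum on the right has one term.

\begin{lem}\label{shape-lem}
If $P$ is an increasing shifted tableau of shape $\nu$ with $\row(P)\in\cU_\lambda$, then $\nu\subseteq\lambda$.
\end{lem}

\begin{proof}
The monomial $x^\nu$ occurs in $\GP_\nu$. By \eqref{expand-eq}, some $T\in\SVDT(\lambda)$ therefore has $\nu_1$ boxes containing $1$. One of its distributions is a decomposition tableau with $\nu_1$ entries equal to $1$. As $P_\lambda$ has degree $\lambda_1$ in $x_1$, we get $\nu_1\leq\lambda_1$.

For the other parts we use induction on the number of rows of $\lambda$, the empty partition being trivial. Let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. The labels greater than $|\bar\lambda|$ are those in the first row of $\lambda$. Deleting them from $P$ leaves an increasing shifted tableau $\bar P$ with $\row(\bar P)\in\cU_{\bar\lambda}$. By induction its shape $\bar\nu$ is contained in $\bar\lambda$.

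Suppose $\nu_{i+1}>\bar\nu_i$ for some $i\geq1$, and let $c=i+\bar\nu_i$. Then the boxes $(i,c)$, $(i,c+1)$, and $(i+1,c+1)$ belong to $P$ but not to $\bar P$. Their entries $x<y<z$ are labels from the first row of $\lambda$, and $zxy\in\cF$ is a subword of $\row(P)$. This is a contradiction. Hence $\nu_{i+1}\leq\bar\nu_i\leq\lambda_{i+1}$ for all $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CI-thm}]
Every tableau $P$ in \eqref{expand-eq} contains all $|\lambda|$ labels, so it has shape exactly $\lambda$ by Lemma~\ref{shape-lem}. The right side of \eqref{expand-eq} is thus a multiple of $\GP_\lambda$. The lowest-degree terms of the left side come from ordinary decomposition tableaux and sum to $P_\lambda$, so the multiple is $1$.
\end{proof}

\end{document}
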